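# Typical BV homeomorphisms: optimal singularity in every dimension and the role of the matrix norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marchese proved that a typical planar BV homeomorphism maps a null set onto a set of full measure, when the variation is computed with the $\ell^1$ norm on matrices. We prove this in every dimension $d\ge2$, with optimal sizes. For each $k\in\{0,\dots,d-1\}$, the typical homeomorphism maps the complement of a set of Hausdorff dimension $k$ onto a set of dimension $d-1-k$. We also determine exactly the matrix norms for which Marchese's conclusion holds. It fails for the Euclidean norm.

## 1. Introduction

Let $d\ge2$ and $Q=(0,1)^d$. Let $H$ be the group of homeomorphisms of $\mathbb R^d$ that are the identity outside $Q$. For $f\in BV(Q;\mathbb R^d)$, let $Df=P_f|Df|$ be the polar decomposition, let $\nabla f$ be the density of the absolutely continuous part of $Df$, and let $Jf=\det\nabla f$.

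Given a norm $N$ on $d\times d$ matrices and a number $M>N(I)$, put
$$N(Df)=N(P_f)|Df|,\qquad V(f)=N(Df)(Q),\qquad X_N=\{f\in H\cap BV:\ V(f)<M\}.$$
In $X_N$, convergence $f_n\to f$ means that $f_n\to f$ uniformly and $V(f_n)\to V(f)$. This topology is completely metrizable (§2). A property is *typical* if it holds on a residual set. We call $f$ *singular* if it maps a null subset of $Q$ onto a set of full measure in $Q$.

### Previous results

Marchese [Ma] proved that the typical $f\in X_N$ is singular when $d=2$ and $N(A)=\sum|a_{ij}|$. His proof uses the planar piecewise affine approximation theorem of Pratelli and Radici. He conjectured the result for $d\ge3$ [Ma, §5.1]. To my knowledge, his theorem is still the best category result in this setting.

Without control of derivatives, Balka, Elekes, Kiss and Poór [BEKP] showed that the typical homeomorphism of $[0,1]^d$ in the uniform topology is singular. Individual singular homeomorphisms in $W^{1,p}$, $p<d$, were constructed by Hencl [He]; see [FMO] for examples with gradients of low rank. Doležalová, Hrubešová and Roskovec [DHR] constructed, for each gauge $h$, a Sobolev homeomorphism mapping an $\mathcal H^h$-null set onto a set of positive measure.

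### New results

A *gauge* is a continuous nondecreasing $h:[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$. Put $h_j(t)=t^jh(t)$. For $k\in\{0,\dots,d-1\}$ we always write $m=d-1-k$. Consider the following property of $f$:

$(S_k)$ *There is a Borel set $E\subset Q$ with $\mathcal H^{h_k}(E)=0$ and $\mathcal H^{h_m}(f(Q\setminus E))=0$.*

**Theorem A.** *Let $d\ge2$ and $N(A)=\sum_jN_j(Ae_j)$, where the $N_j$ are norms on $\mathbb R^d$. (This includes Marchese's norm.) Let $h$ be a gauge. Then the typical $f\in X_N$ satisfies $(S_k)$ for every $k\in\{0,\dots,d-1\}$, and $\nabla f=0$ almost everywhere.*

The gauge $h_*(t)=1/\log(e+1/t)$ gives $\dim_HE\le k$ and $\dim_Hf(Q\setminus E)\le m$. In particular, the typical $f$ maps a set of dimension $0$ onto a set of full measure, and a set of full measure onto a set of dimension $0$. This is new even in the plane.

Theorem A is optimal. For any $f\in H$ and $E\subset Q$, the Menger–Urysohn theorem shows that the topological dimensions of $E$ and $f(Q\setminus E)$ add up to at least $d-1$. By Szpilrajn's theorem, a set of topological dimension $j$ has positive $\mathcal H^j$ measure. (See [HW] for both theorems, and compare [P1, Proposition 5.5].) Hence
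$$\lfloor\dim_HE\rfloor+\lfloor\dim_Hf(Q\setminus E)\rfloor\ge d-1 .$$
So the typical $f$ attains every minimal pair of dimensions that topology allows, and $h$ cannot be replaced by the constant $1$.

Call a matrix $A$ *rigid* if there is no rank-one matrix $B$ with
$$N(A+B)+N(A-B)=2N(A).\tag{1}$$
By convexity, (1) says that $t\mapsto N(A+tB)$ is affine on $[-1,1]$.

**Theorem B.** *For every $d\ge2$ and every norm $N$, the following are equivalent.*

* *(a) The singular maps are dense in $X_N$.*
* *(b) The typical $f\in X_N$ is singular.*
* *(c) For every gauge $h$, the typical $f\in X_N$ satisfies $(S_0)$.*
* *(d) If $d\ge3$, no invertible matrix is rigid. If $d=2$, no matrix with positive determinant is rigid.*

**Corollary C.** *Let $N$ be the entrywise $\ell^p$ norm or the Schatten $p$-norm, $1\le p\le\infty$. Then the typical $f\in X_N$ is singular if and only if $p=1$.*

*Proof.* Let $p=1$ and $A\ne0$. Then (1) holds with $B$ a nonzero term of $\sum a_{ij}e_i\otimes e_j$ or of the singular value decomposition of $A$, respectively.

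If $A$ is invertible and $A/N(A)$ is an extreme point of the unit ball, then (1) forces $B$ to be a multiple of $A$. So $A$ is rigid. For $1<p<\infty$, and for the operator norm, take $A=I$. For the entrywise $\ell^\infty$ norm, take the matrix with $1$ on and above the diagonal and $-1$ below it, whose determinant is $2^{d-1}$. ∎

### Methods and credits

We never approximate a homeomorphism by smooth or piecewise affine ones. Instead we compose it with periodic diffeomorphisms and average over their translations. Randomly translated singular functions are also used in [P2], for a different dimension problem.

The Baire scheme follows [Ma], where the local compositions of §5 are also suggested. The use of continuity points of the gradient is due to Kirchheim [Ki]. Lemma 2 is a general position statement of a kind familiar in embedding theory [DV]; we prove it by a version of Klee's trick. Weak-type estimates are used in the spirit of §7 by Müller [Mü].

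## 2. Preliminaries

Throughout, $|\cdot|$ is the Euclidean norm or Lebesgue measure. The letter $C$ denotes constants depending only on $d$ and $N$.

**The space.** Set $V=\infty$ on $H\setminus BV$. The variation $N(Df)(U)$ on an open set $U$ is lower semicontinuous under $L^1$ convergence. The group $H$ with the uniform topology is completely metrizable, and $X_N$ is homeomorphic to the graph
$$\{(f,t):V(f)\le t\}\cap\bigcap_n\{(f,t):V(f)>t-1/n\}\subset H\times(-\infty,M).$$
This is a $G_\delta$ set, so $X_N$ is completely metrizable.

The metric in [Ma] induces this topology but is not itself complete. Indeed, for a small nonzero $\zeta\in C_c^\infty(Q)$, the maps $x+n^{-1}\zeta(x)\sin(nx_2)e_1$ tend uniformly to the identity, while their variations converge to a number in $(N(I),M)$. By the previous paragraph, this does not affect his theorem.

By lower semicontinuity, a set $O\subset H$ meets $X_N$ densely provided that for all $f\in X_N$ and $\varepsilon>0$ there is $g\in O$ with
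$$\|g-f\|_\infty<\varepsilon,\qquad V(g)<V(f)+\varepsilon.\tag{2}$$
Let $f_\lambda\in H$ be the conjugate of $f$ by the homothety of ratio $\lambda\in(0,1)$ about the centre of $Q$. Then
$$V(f_\lambda)=\lambda^dV(f)+(1-\lambda^d)N(I).\tag{3}$$
Letting $\lambda\to1$ shows that the maps equal to the identity near $\partial Q$ are dense in $X_N$.

**Standard facts** (see [AFP, EG]).

* Almost every $x$ is a *regular point* of a BV map $f$. This means that, with $A=\nabla f(x)$, the measure $|Df-A\,dy|$ gives mass $o(r^d)$ to the ball $\mathbb B(x,r)$. At such points the gradients of the mollifications of $f$ converge to $A$.
* Outside a set of arbitrarily small measure, $f$ and $\nabla f$ agree with a $C^1$ map and its gradient. By the area formula, $f\in X_N$ is therefore singular if and only if $Jf=0$ a.e.
* A continuous BV map has finite length on almost every line parallel to a coordinate axis.
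* Composition on either side with a bi-Lipschitz homeomorphism $\varphi$ preserves BV. Moreover $|D(f\circ\varphi)|(\varphi^{-1}(U))\le\operatorname{Lip}(\varphi^{-1})^{d-1}|Df|(U)$.

Let $f$ be continuous and BV, let $\Psi$ be smooth, and let $\Phi(x)=(\Phi_1(x_1),\dots,\Phi_d(x_d))$ be a product of increasing diffeomorphisms. Then
$$D(\Psi\circ f)=(\nabla\Psi\circ f)\,Df,\qquad \Phi_\#D_j(f\circ\Phi)=\prod_{i\ne j}(\Phi_i^{-1})'(y_i)\;D_jf.\tag{4}$$
Both formulas follow from the smooth case by mollification.

**Contents.** Fix a gauge $h$. Let $\kappa_j(S)$ be the infimum of $\sum h_j(\operatorname{diam}U_i)$ over finite or countable open covers of $S$. We use three elementary properties.

* $\kappa_j$ is countably subadditive and has the same null sets as $\mathcal H^{h_j}$.
* If $\mathcal H^j(S)<\infty$, then $\kappa_j(S)=0$.
* If $\kappa_j(S)<\varepsilon$, then the same holds for an open neighbourhood of $S$.

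For compact $K\subset Q$, let $O_k(K,\varepsilon)$ be the set of $f\in H$ for which some open set $U$ satisfies
$$\kappa_k(U)<\varepsilon,\qquad \kappa_m(f(K\setminus U))<\varepsilon .$$

**Lemma 1.** *Suppose that for every $f$ in a dense subset of $X_N$, every compact $K\subset Q$ and every $\varepsilon>0$, some $g\in O_k(K,\varepsilon)$ satisfies (2). Then $(S_k)$ is typical.*

*Proof.* The sets $O_k(K,\varepsilon)$ are open, because $f(K\setminus U)$ is compact. They increase with $\varepsilon$, so by hypothesis each meets $X_N$ densely. Let $K_n\uparrow Q$ be compact. The typical $f$ lies in every $O_k(K_n,2^{-n})$, with corresponding open sets $U_n$.

Put $E=Q\cap\limsup U_n$. Then $\kappa_k(E)=0$. Also $Q\setminus E\subset\bigcup_l\bigcap_{n\ge l}(K_n\setminus U_n)$, and $f$ maps each of these intersections to a $\kappa_m$-null set. ∎

## 3. Straightening the image of a polyhedron

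For $m\ge2$, the BV bound does not control the Hausdorff dimension of the image of an $m$-plane. The two lemmas of this section deal with that difficulty. Polyhedra are compact, and PL means piecewise linear.

**Lemma 2.** *Let $0\le p\le d-3$ and $2p+1\le d$. Let $A,A'$ be polyhedra of dimensions at most $p$ and $d-1-p$. Let $Z=u(A')$, where $u$ is a homeomorphism of $\mathbb R^d$, and let $W\supset A$ be open. Then there are bi-Lipschitz homeomorphisms $\theta$, compactly supported in $W$ and arbitrarily uniformly close to the identity, with $\theta(A)\cap Z=\emptyset$.*

*Proof.* A *shear* is a map $x\mapsto x+U(x)v$, where $U$ is bounded, Lipschitz, PL and constant on lines parallel to $v$. Its *size* is $\|U\|_\infty|v|$. Let $G(\varepsilon)$ be the set of finite compositions of shears of total size less than $\varepsilon$. This set is closed under inversion.

It suffices to find, for every $\varepsilon$, a map in $G(\varepsilon)$ that moves $A$ off $Z$. To see this, fix $\xi\in C_c^\infty(W;[0,1])$ equal to $1$ near $A$, and replace each factor by $x+\xi(x)U(x)v$. For small $\varepsilon$ the composition does not change on $A$. Each new factor has slope in $[1/2,3/2]$ along the lines parallel to $v$, so it is bi-Lipschitz.

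We run the following argument first when $2p+1<d$, and then when $2p+1=d$.

*Claim.* For $0\le i\le d$ and every $\varepsilon>0$, there are $\theta,\omega\in G(\varepsilon)$ and a continuous $\alpha:A\to\mathbb R^d\setminus\omega(Z)$ such that $|\alpha_j(x)-x_j|<\varepsilon$ for all $j$, and $\alpha_j=\theta_j$ on $A$ for $j\le i$.

The case $i=d$ finishes the proof, since $\omega^{-1}\circ\theta\in G(2\varepsilon)$ moves $A$ off $Z$.

For $i=0$, approximate $u^{-1}|_A$ by a PL map $\beta$. The difference set $A'-\beta(A)$ has dimension at most $d-1$, so $\beta+w$ misses $A'$ for some arbitrarily small $w$. Take $\alpha=u\circ(\beta+w)$ and $\theta=\omega=\mathrm{id}$.

Now assume the claim for $i-1$. Let $\pi$ be the projection that deletes the $i$th coordinate. Note that sufficiently small changes of $\alpha$ and $\omega$ keep $\alpha(A)$ and $\omega(Z)$ disjoint.

*Step 1.* Let $\sigma,\tau$ be simplices of a triangulation of $\theta(A)$. Suppose that $\sigma-\tau$ spans $\mathbb R^d$ linearly. Then $2p+1=d$, the set $\sigma-\tau$ lies in an affine hyperplane missing $0$, and $(x,y)\mapsto x-y$ is injective on $\sigma\times\tau$. So at most one pair in $\sigma\times\tau$ has $x-y$ parallel to a given vector.

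For the remaining pairs $\sigma,\tau$, the span of $\sigma-\tau$ is a proper subspace. Choose an arbitrarily small $w\perp e_i$ such that $e_i+w$ lies in none of these subspaces. Compose $\theta$ with the shear $x\mapsto x-x_iw$, where $x_i$ is truncated far from $\theta(A)$. Update $\alpha_j=\theta_j$ for $j<i$. Now the set $S$ of points of $A$ that share their image under $\pi\circ\theta$ with another point of $A$ is finite. It is empty if $2p+1<d$.

*Step 2.* Suppose $S\neq\emptyset$. Then $d=2p+1\ge5$. Let $Y$ be the union, over $a\in S$, of the segments from $\alpha(a)$ to $\alpha(a)+(\theta_i(a)-\alpha_i(a))e_i$.

The case $p=1$, already proved, applies to $Y$ and $\omega(Z)$. So we can compose $\omega$ with shears of arbitrarily small total size and make $\omega(Z)$ miss $Y\cup\alpha(A)$. Replace $\alpha_i$ by $\alpha_i+\zeta(\theta_i-\alpha_i)$, where $\zeta:A\to[0,1]$ is continuous and equals $1$ on $S$. If $\zeta$ is supported close enough to $S$, then $\alpha$ still misses $\omega(Z)$.

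*Step 3.* In either case $\alpha_i-\theta_i$ now vanishes on $S$, so it is constant on the fibres of $\pi\circ\theta|_A$. By compactness it equals $U\circ\pi\circ\theta$ for a continuous $U$ on $\pi(\theta(A))$ with $|U|<2\varepsilon$.

Approximate $U$ closely by a compactly supported PL function $\tilde U$ on $\mathbb R^{d-1}$ with $|\tilde U|<2\varepsilon$. Compose $\theta$ with the shear $x\mapsto x+\tilde U(\pi x)e_i$, and replace $\alpha_i$ by the new $\theta_i$. This proves the claim for $i$, with $3\varepsilon$ in place of $\varepsilon$. ∎

**Lemma 3.** *Let $2\le m\le d-1$, $f\in H\cap BV$ and $\varepsilon>0$. Let $\Omega\subset Q$ be open, let $\Sigma\subset\Omega$ be a polyhedron of dimension at most $m$, and let $\Gamma$ be compact with $\mathcal H^1(f(\Gamma))<\infty$. Then there is $F\in H\cap BV$, equal to $f$ outside a compact subset of $\Omega\setminus\Gamma$, with $\|F-f\|_\infty<\varepsilon$ and $\kappa_m(F(\Sigma))<\varepsilon$.*

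*Proof.* Choose $\eta\in(0,\varepsilon)$ such that the $2\eta$-neighbourhood of $f(\Gamma)$ has $\kappa_m$-content less than $\varepsilon/2$. Triangulate $\Sigma$ so finely that $f$ maps the simplices meeting $\Gamma$ into the $\eta$-neighbourhood of $f(\Gamma)$. Let $\Sigma'\subset W:=\Omega\setminus\Gamma$ be the union of the other simplices. It suffices to arrange $\|F-f\|_\infty<\eta$ and $\kappa_m(F(\Sigma'))<\varepsilon/2$.

Choose $\gamma\in(0,\eta/2)$ and $\xi\in C_c^\infty(f(W);[0,1])$ with $\xi=1$ on the $3\gamma$-neighbourhood of $f(\Sigma')$. Fix $0<\rho<\gamma/\sqrt d$. Let $L_\infty$ be the set of points with at least $m+1$ coordinates in $\rho(\frac12+\mathbb Z)$. This is the $k$-skeleton of a cubical grid, where $k=d-1-m\le d-3$. Let $L\subset f(W)$ be the union of its closed $k$-cells at distance at most $\gamma$ from $f(\Sigma')$.

We apply Lemma 2 in one of two ways.

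* If $m\le k$, move $\Sigma'$ off $f^{-1}(L)$ by a map $\theta$ supported in $W$, and put $F_1=f\circ\theta$.
* If $k<m$, move $L$ off $f(\Sigma')$ by a map $\theta$ supported in $f(W)$, and put $F_1=\theta^{-1}\circ f$.

In both cases we may assume $\|F_1-f\|_\infty<\gamma$. Then $F_1(\Sigma')\cap L_\infty=\emptyset$.

Let $\omega_t$ be the flow of $\dot y_i=-\xi(y)\sin(2\pi y_i/\rho)$. It moves each coordinate by at most $\rho/2$, so $\xi=1$ along the trajectories starting in $F_1(\Sigma')$. By compactness there is $c>0$ such that every point of $F_1(\Sigma')$ has at least $d-m$ coordinates at distance at least $c$ from $\rho(\frac12+\mathbb Z)$. These coordinates converge uniformly to $\rho\mathbb Z$ as $t\to\infty$.

Hence $\omega_t(F_1(\Sigma'))$ eventually lies in any given neighbourhood of a fixed $m$-dimensional polyhedron. Take $F=\omega_t\circ F_1$ with $t$ large. ∎

## 4. Proof of Theorem A

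Fix $k$, a compact set $K\subset Q$, a number $\varepsilon>0$, and $f\in X_N$ equal to the identity near $\partial Q$. We construct $g$ as in Lemma 1.

Write $Q_t=(t,1-t)^d$. Take $a>0$ so small that $K\subset Q_{6a}$, that $f=\mathrm{id}$ outside $Q_{6a}$, and that $Ca<\varepsilon/2$ for the constant in (5) below. Take $\chi\in C_c^\infty((0,1);[0,1])$ equal to $1$ on $[a,1-a]$. Finally fix $r\in(0,a/2)$ such that $r\|\chi'\|_\infty\le1$, and $|f(x)-f(y)|<\varepsilon/2$ whenever $|x-y|\le\sqrt d\,r$.

**Step 1: product maps.** Let $\delta$ range over $\{2^{-n}:n\ge3\}$. Choose a smooth increasing diffeomorphism $s_\delta$ of $\mathbb R$ that is the identity near $\frac12+\mathbb Z$ and satisfies
$$s_\delta(t+1)=s_\delta(t)+1,\qquad s_\delta\big([-\tfrac12+\delta,\tfrac12-\delta]\big)\subset[-\delta,\delta].$$
For $z\in(0,r)^d$, let $\Phi$ be the product map with components
$$\Phi_i(t)=z_i+r\,s_\delta\big((t-z_i)/r\big).$$

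We cut $\Phi$ off near $\partial Q$. Let $\sigma_i=\Phi_i$ on those intervals $z_i+r[n-\frac12,n+\frac12]$, $n\in\mathbb Z$, that lie in $(0,1)$. Let $\sigma_i=\mathrm{id}$ elsewhere. Put
$$T_i(x)=x+(\sigma_i(x_i)-x_i)\prod_{j\ne i}\chi(x_j)\,e_i,\qquad \varphi=\varphi_{z,\delta}=T_d\circ\dots\circ T_1 .$$
Each $T_i$ is a smooth diffeomorphism in $H$. The map $\varphi$ moves each coordinate by at most $r$, and $\varphi=\Phi$ on $Q_{2a}$. Its components are
$$\varphi_i(x)=x_i+(\sigma_i(x_i)-x_i)\prod_{j<i}\chi(\varphi_j(x))\prod_{j>i}\chi(x_j).$$
Since $r\|\chi'\|_\infty\le1$, induction on $i$ gives $|\nabla\varphi|\le C(1+\sum_j\sigma_j'(x_j))$. Also $\int_J\sigma_j'\le|J|+2r$ for every interval $J$. Therefore
$$\int_{Q\setminus Q_{2a}}N(\nabla\varphi)\le Ca<\varepsilon/2.\tag{5}$$

For $F\in H\cap BV$ define
$$I_\delta(F,z)=\sum_j\int_Qw_j\;dN_j(D_jF),\qquad w_j(y)=\prod_{i\ne j}(s_\delta^{-1})'\Big(\frac{y_i-z_i}r\Big).$$
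If $F=\mathrm{id}$ outside $Q_{4a}$, then $F\circ\varphi=\varphi$ on a neighbourhood of $Q\setminus Q_{2a}$. By (4), (5) and the form of $N$,
$$V(F\circ\varphi_{z,\delta})<I_\delta(F,z)+\varepsilon/2.\tag{6}$$

**Step 2: averaging over $z$.** For fixed $y$, the mean of $w_j(y)$ over $z\in(0,r)^d$ is $1$. So the mean of $I_\delta(f,z)$ is exactly $V(f)$. By Fatou's lemma the set
$$G=\{z:\ \liminf_{\delta\to0}I_\delta(f,z)\le V(f)\}$$
has positive measure.

Let $\Sigma^l_z$ be the $l$-skeleton of the grid $z+r\mathbb Z^d$. It consists of the points $y$ with $y_i\in z_i+r\mathbb Z$ for at least $d-l$ indices $i$. Define $I'_\delta(F,z)$ like $I_\delta(F,z)$, but integrate only over the points $y\in Q$ with $\operatorname{dist}(y,\Sigma^1_z)>\sqrt d\,r\delta$.

Such a point has $\operatorname{dist}(y_i,z_i+r\mathbb Z)>r\delta$ for at least two indices $i$, hence for some $i\neq j$. The integral of $(s_\delta^{-1})'$ over $\{\delta<|t|\le\frac12\}$ is at most $2\delta$. So the mean of $I_\delta'(F,z)$ over $z$ is at most $2d\delta V(F)$. These bounds are summable in $\delta$. Hence, for each fixed $F\in H\cap BV$,
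$$\lim_{\delta\to0}I'_\delta(F,z)=0\quad\text{for a.e. }z.\tag{7}$$

**Step 3: choice of $F$ and $z$.** Choose a density point $z^0\in(0,r)^d$ of $G$ such that $\Gamma=\Sigma^1_{z^0}\cap\overline Q$ satisfies $\mathcal H^1(f(\Gamma))<\infty$. Almost every point of $G$ has these properties. Put $\Sigma=\Sigma^m_{z^0}\cap\overline{Q_{5a}}$.

There is $F\in H\cap BV$, equal to $f$ outside a compact subset of $Q_{4a}\setminus\Gamma$, with
$$\|F-f\|_\infty<\varepsilon/2,\qquad\kappa_m(F(\Sigma))<\varepsilon.$$
For $m\ge2$ this is Lemma 3. For $m\le1$ take $F=f$, since then $\mathcal H^m(f(\Sigma))<\infty$.

Choose $\eta\in(0,a/4)$ such that

* $F=f$ on the $2\eta$-neighbourhood of $\Sigma^1_{z^0}$;
* the $2\eta$-neighbourhood $W$ of $\Sigma$ satisfies $\kappa_m(F(W))<\varepsilon$.

Since $z^0$ is a density point of $G$, we can fix $z\in G$ with $|z-z^0|<\eta$ for which (7) holds for this $F$. If $\sqrt d\,r\delta<\eta$, then
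$$I_\delta(F,z)\le I_\delta(f,z)+I'_\delta(F,z).$$
By (6), there are therefore arbitrarily small $\delta$ for which $g=F\circ\varphi_{z,\delta}$ satisfies $V(g)<V(f)+\varepsilon$. By the choice of $r$, also $\|g-f\|_\infty<\varepsilon$.

**Step 4: the exceptional set.** Let $U$ be the open set of $x\in Q$ such that
$$\operatorname{dist}\big(x_i,\ z_i+r(\tfrac12+\mathbb Z)\big)<r\delta$$
for at least $m+1$ indices $i$. It lies in the $\sqrt d\,r\delta$-neighbourhood of a $k$-dimensional polyhedron that does not depend on $\delta$. So $\kappa_k(U)<\varepsilon$ for small $\delta$.

Let $x\in K\setminus U$. Then $\varphi(x)=\Phi(x)\in Q_{11a/2}$, and $\Phi_i(x_i)$ is within $r\delta$ of $z_i+r\mathbb Z$ for at least $d-m$ indices $i$. Hence $\varphi(x)\in W$, and so $\kappa_m(g(K\setminus U))<\varepsilon$.

Thus $g\in O_k(K,\varepsilon)$. By Lemma 1, $(S_k)$ is typical.

**Step 5: the gradient.** By $(S_{d-1})$ with the gauge $h_*$, the typical $f$ maps a set $S$ of full measure onto a set of dimension $0$.

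Suppose $\nabla f\ne0$ on a set of positive measure. Then there are indices $i,j$, a $C^1$ function $u$, and a set $S'\subset S$ of positive measure on which $f_i=u$ and $\partial_ju\ne0$. Some line parallel to $e_j$ meets $S'$ in a set of positive length. Hence $f_i(S)$ has positive length, a contradiction. ∎

## 5. Theorem B: (d) implies (b)

Let $L^0$ be the separable metric space of measurable matrix fields on $Q$, with convergence in measure. The map $\nabla:X_N\to L^0$ is the pointwise limit of the continuous maps $f\mapsto f*\nabla\rho_n$, where the $\rho_n$ are mollifiers. By Baire's theorem on pointwise limits, the typical $f$ is a continuity point of $\nabla$.

**Lemma 4.** *If $\nabla$ is continuous at $f\in X_N$, then for a.e. $x$ the matrix $\nabla f(x)$ is non-invertible or rigid.*

*Proof.* Suppose not. Then there are $c>0$ and a set $S$ of regular points, of positive outer measure $|S|^*$, with the following property. For each $x\in S$, the matrix $A=\nabla f(x)$ satisfies (1) with some
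$$B=Av\otimes b,\qquad |b|=1,\quad |v|\le\tfrac12,\quad |B|\ge c.$$
Here we have used that $A$ is invertible and that $B$ in (1) may be scaled down.

Fix $\eta>0$ and $x\in S$. Let $\mathbb B$ be the unit ball. Let $\zeta\in C_c^\infty(\mathbb B;[0,1])$ equal $1$ on a ball of measure $\frac9{10}|\mathbb B|$. For large $\lambda$, the map
$$\varphi(y)=y+\lambda^{-1}\zeta(y)\sin(\lambda b\cdot y)\,v$$
is a diffeomorphism supported in $\mathbb B$, since $\varphi-\mathrm{id}$ is a contraction. Moreover
$$A\nabla\varphi=A+\zeta\cos(\lambda b\cdot y)B+O(1/\lambda).$$
The function $t\mapsto N(A+tB)$ is affine on $[-1,1]$, and $|\cos|\ge\frac12$ on two thirds of each period. So we can fix $\lambda$ such that
$$\int_{\mathbb B}N(A\nabla\varphi)\le(N(A)+\eta)|\mathbb B|,$$
and $|A\nabla\varphi-A|\ge c/3$ on at least half of $\mathbb B$.

Define $\varphi_r(x+ry)=x+r\varphi(y)$ and $u(y)=f(y)-Ay$. Then $f\circ\varphi_r=A\varphi_r+u\circ\varphi_r$. Since $x$ is regular, both $u$ and $u\circ\varphi_r$ have variation $o(r^d)$ on $\mathbb B(x,r)$. Hence, for all small $r$,
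$$N(D(f\circ\varphi_r))(\mathbb B(x,r))\le N(Df)(\mathbb B(x,r))+2\eta|\mathbb B(x,r)|.$$
By Chebyshev's inequality, for small $r$ we also have $|\nabla(f\circ\varphi_r)-\nabla f|\ge c/4$ on at least a third of $\mathbb B(x,r)$.

By Vitali's theorem, choose finitely many disjoint such balls in $Q$, with radii less than $\eta$ and total measure at least $|S|^*/2$. Modify $f$ in each of them. The resulting maps $g_\eta\in H$ tend uniformly to $f$ as $\eta\to0$, and $V(g_\eta)\le V(f)+2\eta$. So $g_\eta\to f$ in $X_N$. But $|\nabla g_\eta-\nabla f|\ge c/4$ on a set of measure at least $|S|^*/6$. This contradicts continuity at $f$. ∎

Assume (d). For $d\ge3$, Lemma 4 gives $Jf=0$ a.e. for the typical $f$.

For $d=2$, BV homeomorphisms are differentiable a.e. [HKO]. The maps in $H$ are sense-preserving, so $Jf\ge0$ a.e.; see also [Pe, Theorem 1.1]. Again Lemma 4 gives $Jf=0$ a.e. for the typical $f$. This proves (b).

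## 6. Theorem B: (a) implies (c)

Let $R=[-1,1]^d$ and $\Delta_t=\operatorname{diag}(1,\dots,1,t)$.

**Lemma 5.** *For $0<\delta<1/4$ there is a smooth diffeomorphism $\psi$, compactly supported in the interior of $R$, such that*

1. $\int_R|\nabla\psi|\le C$;
2. $\int_R|\partial_j(\psi_i-x_i)|\le C\delta$ *for* $i,j<d$;
3. $\psi^{-1}((1-2\delta)R)\subset\delta R$.

*Proof.* Put $R'=(1-\delta)R$. Let $\chi$ be smooth, even, nonincreasing on $[0,\infty)$, equal to $1$ on $[0,1-2\delta]$, and supported in $(-1+\delta,1-\delta)$. Put
$$\lambda(x)=1-(1-\delta)\prod_i\chi(x_i),\qquad\gamma(x)=\lambda(x)x .$$
Since $\lambda\ge\delta$ and $x\cdot\nabla\lambda\ge0$, the map $\gamma$ is a diffeomorphism supported in $R'$. It maps $(1-2\delta)R$ into $\delta R$.

Let $\beta=\gamma^{-1}$. The minors of $\nabla\gamma=\lambda I+x\otimes\nabla\lambda$ are affine in $\nabla\lambda$. Therefore
$$\int_R|\nabla\beta|=\int_R|\operatorname{adj}\nabla\gamma|\le C\int_R(1+|\nabla\lambda|)\le C.$$

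Take $\zeta\in C_c^\infty((-1,1)^{d-1};[0,1])$ equal to $1$ on $[-1+\delta,1-\delta]^{d-1}$, with $\int|\nabla\zeta|\le C$. Take an increasing diffeomorphism $\tau$ of $\mathbb R$, compactly supported in $(-1,1)$, with $\tau(t)=t/\delta$ for $|t|\le\delta(1-\delta)$. Put
$$\sigma(x',x_d)=\big(x',\,x_d+\zeta(x')(\tau(x_d)-x_d)\big),\qquad\psi=\beta\circ\sigma .$$
Then $\int_R|\nabla\sigma|\le C$, and $\sigma=\Delta_\delta^{-1}$ on $\Delta_\delta R'=\sigma^{-1}(R')$. This gives 3.

Outside $\Delta_\delta R'$ we have $\psi=\sigma$, whose first $d-1$ components are $x'$. On $\Delta_\delta R'$, which has measure at most $C\delta$, we have $\psi=\beta\circ\Delta_\delta^{-1}$. Hence
$$\int_{\Delta_\delta R'}|\partial_j\psi|=\delta\int_{R'}|\partial_j\beta|\quad(j<d),\qquad\int_{\Delta_\delta R'}|\partial_d\psi|=\int_{R'}|\partial_d\beta| .$$
This gives 1 and 2. ∎

Let $f\in X_N$ be singular, let $K\subset Q$ be compact, and let $\varepsilon>0$. By Lemma 1 it suffices to find $g\in O_0(K,\varepsilon)$ satisfying (2).

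**Step 1: normal directions.** Alberti's theorem [Al] states that $P_f$ has rank one almost everywhere with respect to the singular part of $|Df|$. Since also $Jf=0$ a.e., the matrix $P=P_f\circ f^{-1}$ is non-invertible $\nu$-a.e., where $\nu=f_\#|Df|$ is a finite measure on $Q$.

Fix a small $\eta\in(0,1/4)$. Cut $Q$ by finitely many $\nu$-null coordinate hyperplanes into open boxes $Q^\alpha$, so finely that there are constant matrices $P_\alpha$ with
$$\sum_\alpha\int_{Q^\alpha}|P-P_\alpha|\,d\nu<\eta^2/2.$$
This is possible because uniformly continuous functions are dense in $L^1(\nu)$.

Let $n_\alpha$ minimize $|n^TP_\alpha|$ over unit vectors $n$. Whenever $P(y)$ is non-invertible, $|n_\alpha^TP_\alpha|\le|P(y)-P_\alpha|$. Hence
$$\sum_\alpha\int_{Q^\alpha}|n_\alpha^TP|\,d\nu<\eta^2.\tag{8}$$

**Step 2: thin cells.** Let $L_\alpha=\Theta_\alpha\Delta_\eta$, where $\Theta_\alpha$ is orthogonal and $\Theta_\alpha e_d=n_\alpha$. Let $T$ be the closed $2\sqrt d\,r$-neighbourhood of $\bigcup_\alpha\partial Q^\alpha$. Fix $r>0$ so small that
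$$2\sqrt d\,r<\varepsilon,\qquad\nu(T)<\eta^2,\qquad\kappa_{d-1}(T)<\varepsilon/2 .$$

For $z_\alpha\in rL_\alpha R$, tile $\mathbb R^d$ by the cells $z_\alpha+rL_\alpha(2p+R)$, $p\in\mathbb Z^d$. Call such a cell *active* if it lies in $Q^\alpha$. The active cells cover $Q\setminus T$, and their number is bounded independently of the $z_\alpha$.

Let $\delta<\eta$. On an active cell with centre $c$, define
$$\Psi(c+rL_\alpha w)=c+rL_\alpha\psi(w),\qquad w\in R.$$
Put $\Psi=\mathrm{id}$ elsewhere, and let $g=\Psi\circ f$. Then $\Psi\in H$ is smooth and $\|g-f\|_\infty<\varepsilon$.

Let $U$ be the preimage under $f$ of the union of the open balls of radius $2\sqrt d\,r\delta$ about the centres of the active cells. By Lemma 5(3), the set $g(K\setminus U)$ lies in the union of $T$ and the closed $2r\delta$-neighbourhoods of the boundaries of the active cells. These boundaries are congruent $(d-1)$-dimensional polyhedra, and $f^{-1}$ is uniformly continuous. So we can fix $\delta$, independently of the $z_\alpha$, such that
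$$\kappa_0(U)<\varepsilon,\qquad\kappa_{d-1}(g(K\setminus U))<\varepsilon.$$

**Step 3: averaging.** Let $\mathbb E$ denote the mean over all $z_\alpha\in rL_\alpha R$. For $y\in Q^\alpha$, the coordinate $w$ of $y$ in its cell is uniformly distributed in $R$. The matrix $\nabla\Psi(y)$ equals $L_\alpha\nabla\psi(w)L_\alpha^{-1}$ if that cell is active, and $I$ otherwise. By Lemma 5(1),
$$\mathbb E|\nabla\Psi(y)-I|\le C/\eta.$$

Now let $y\in Q^\alpha\setminus T$ and $v\perp n_\alpha$. Then $L_\alpha^{-1}v=\Theta_\alpha^Tv$ has last coordinate $0$. By Lemma 5(1) and (2),
$$\mathbb E|(\nabla\Psi(y)-I)v|=\mathbb E|\Delta_\eta(\nabla\psi(w)-I)\Theta_\alpha^Tv|\le C(\delta+\eta)|v|\le C\eta|v| .$$

Split the columns of $P$ into their components orthogonal and parallel to $n_\alpha$. Using (4), (8) and $\nu(T)<\eta^2$, we obtain
$$\mathbb E\,|D(g-f)|(Q)=\int\mathbb E|(\nabla\Psi-I)P|\,d\nu\le C\eta\,(\nu(Q)+1).$$
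If $\eta$ was chosen small enough, some choice of the $z_\alpha$ gives $V(g)<V(f)+\varepsilon$. Thus (a) implies (c). ∎

Taking $h=h_*$ shows that (c) implies (b). Baire's theorem shows that (b) implies (a). One implication remains.

## 7. Theorem B: (a) implies (d)

**Lemma 6.** *Let $A\ne0$ be rigid. Suppose that $u_n\in BV(\mathbb B;\mathbb R^d)$ converge in $L^1$ to $y\mapsto Ay$, and that $\limsup N(Du_n)(\mathbb B)\le N(A)|\mathbb B|$. Then $\nabla u_n\to A$ in measure on $\frac12\mathbb B$.*

*Proof.* We may assume $N(A)=1$. Let $\mathcal F$ be the smallest face of the unit ball of $N$ that contains $A$, and let $\Lambda$ be its linear span. The face $\mathcal F$ is a compact convex subset of the unit sphere, with $A$ in its relative interior. So $N$ is linear on a neighbourhood of $A$ in $\Lambda$. Since $A$ is rigid, $\Lambda$ contains no rank-one matrix. Let $\Pi$ be the orthogonal projection onto $\Lambda^\perp$.

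Lower semicontinuity gives $N(Du_n)(\mathbb B)\to|\mathbb B|$. It also gives
$$\limsup N(Du_n)(\mathbb B\setminus t\mathbb B)\le|\mathbb B\setminus t\mathbb B|\qquad(0<t<1).$$
Together with the weak* convergence of $Du_n$, this shows that $Du_n(\mathbb B)\to A|\mathbb B|$.

Let $\mu_n$ be the image of the measure $N(Du_n)/|\mathbb B|$ under $P_{u_n}/N(P_{u_n})$. Every weak limit point $\mu$ of $(\mu_n)$ is a probability measure on the unit sphere of $N$ with barycentre $A$.

Such a $\mu$ is carried by $\mathcal F$. Otherwise some closed ball disjoint from $\mathcal F$ would have positive $\mu$-measure. The barycentre of the restriction of $\mu$ to that ball would lie in the ball, and also in $\mathcal F$ because $\mathcal F$ is a face. It follows that
$$|\Pi Du_n|(\mathbb B)=|\mathbb B|\int|\Pi Y|\,d\mu_n(Y)\to0.\tag{9}$$

For $\xi\ne0$, the linear map $\mathcal A_\xi v=\Pi(v\otimes\xi)$ is injective. So for $w\in C_c^\infty(\mathbb R^d;\mathbb R^d)$, the gradient $\nabla w$ is obtained from $\Pi\nabla w$ by the Fourier multiplier
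$$Y\mapsto\big((\mathcal A_\xi^*\mathcal A_\xi)^{-1}\mathcal A_\xi^*Y\big)\otimes\xi .$$
This multiplier is smooth away from $0$ and homogeneous of degree $0$. It is therefore of weak type $(1,1)$ [St]. Thus
$$|\{|\nabla w|>t\}|\le C_A\,t^{-1}|\Pi Dw|(\mathbb R^d).$$
By mollification and Fatou's lemma, the same inequality holds for compactly supported $w\in BV$.

Apply it to $w_n=\zeta\,(u_n-Ay)$, where $\zeta\in C_c^\infty(\mathbb B)$ equals $1$ on $\frac12\mathbb B$. Since $\Pi A=0$, (9) and the $L^1$ convergence give $|\Pi Dw_n|(\mathbb R^d)\to0$. ∎

**Lemma 7.** *Suppose that $\det A>0$, or that $d\ge4$ and $\det A<0$. Then some $f\in X_N$ has a regular point $x_0$ with $\nabla f(x_0)=A$.*

*Proof.* We first find $f_0\in H\cap BV$ with a regular point $x_0$ at which $A_0=\nabla f_0(x_0)$ satisfies $\det A_0\det A>0$. If $\det A>0$, take the identity.

If $\det A<0$, we use a theorem of Campbell, D'Onofrio and Hencl [CDH]: there is a $W^{1,1}$ homeomorphism $f_*$ of $[-1,1]^4$, equal to the identity on the boundary, with $Jf_*<0$ a.e. After rescaling, this settles $d=4$.

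For $d>4$, extend $u=f_*-\mathrm{id}$ by zero. Take $s\in C_c^\infty(\mathbb R^{d-4};[0,1])$ equal to $1$ near $0$, and consider
$$(x,y)\mapsto\big(x+s(y)\,u(x/s(y)),\ y\big),$$
understood as the identity where $s=0$. This is a compactly supported homeomorphism whose Jacobian is negative on a set of positive measure. It is locally BV, because $t\mapsto t\,u(\cdot/t)$, $0<t\le1$, is bounded in $W^{1,1}(\mathbb R^4)$, is Lipschitz into $L^1(\mathbb R^4)$, and tends to $0$ as $t\to0$. Rescaling it into $Q$ gives $f_0$.

Now $AA_0^{-1}$ has positive determinant, so it is a product of matrix exponentials. Composing the flows of the corresponding cut-off linear vector fields, we obtain a smooth $\Psi\in H$ with $\nabla\Psi(f_0(x_0))=AA_0^{-1}$. By (4), $x_0$ is a regular point of $\Psi\circ f_0$, with gradient $A$. Finally, conjugation by a homothety of small ratio preserves this gradient, and by (3) it makes $V<M$. ∎

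Suppose that (a) holds and (d) fails. If $A$ is rigid, so is $-A$, and for $d=3$ their determinants have opposite signs. So in every dimension there is a rigid $A$ to which Lemma 7 applies. Let $f$ and $x_0$ be as in that lemma, and let singular maps $g_n$ converge to $f$ in $X_N$.

Let $\overline{\mathbb B}(x_0,r)\subset Q$. Since $V(g_n)\to V(f)$, lower semicontinuity on the complement of this ball gives
$$\limsup_nN(Dg_n)(\overline{\mathbb B}(x_0,r))\le N(Df)(\overline{\mathbb B}(x_0,r))=N(A)|\mathbb B|r^d+o(r^d).$$
By Poincaré's inequality, there are vectors $c_r$ such that $(f(x_0+ry)-c_r)/r\to Ay$ in $L^1(\mathbb B)$ as $r\to0$.

Take $r_j\to0$, and then $n_j\to\infty$ sufficiently fast. The maps
$$u_j(y)=\big(g_{n_j}(x_0+r_jy)-c_{r_j}\big)/r_j$$
satisfy the hypotheses of Lemma 6. So $\nabla u_j\to A$ in measure on $\frac12\mathbb B$. This is impossible, because $\det\nabla u_j=0$ a.e. while $\det A\ne0$. The proof of Theorem B is complete. ∎
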